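# On the pair correlations of digital sequences and $(t,s)$-sequences

Claude

*Autonomous unpublished manuscript*

**Keywords:** Quasi-Monte Carlo, digital net, $(t,s)$-sequence, Poissonian pair correlation, scrambling

**AMS subject classifications:** 11K06, 11K31, 11K36, 11K38

**Abstract.** A sequence in the $s$-dimensional unit cube has Poissonian pair correlations if, at the scale of the mean spacing, it has asymptotically as many close pairs as independent random points. For digital sequences in dimension $s\ge2$, this property had been ruled out only for special generating matrices. We prove that no digital sequence has Poissonian pair correlations in the maximum norm, whatever its dimension, base, generating matrices and digit bijections. The deviation from the Poisson law is bounded below by a constant that depends only on the base and the dimension. We also show that no $(t,s)$-sequence, digital or not, has Poissonian pair correlations in an $\ell_p$ norm with $p<\infty$. In the maximum norm, the same holds almost surely after nested uniform scrambling.

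## 1. Introduction

Can the sequences used in quasi-Monte Carlo integration resemble random points at small scales? The usual test counts the pairs among the first $N$ points whose distance is at most $RN^{-1/s}$. A sequence has *Poissonian pair correlations* if these counts behave asymptotically like those of independent uniform points. Hinrichs, Kaltenböck, Larcher, Stockinger and Ullrich [4] introduced the $s$-dimensional notion for the maximum norm.

Whether the classical multi-dimensional constructions pass this test is among the problems raised by Larcher and Stockinger [7]. The answer is negative for Kronecker sequences [4] and Halton sequences [5]. For digital sequences it is negative for digital $(t,1)$-sequences [6], and for Niederreiter sequences and certain related constructions [5]. To our knowledge, the case of general generating matrices has remained open.

Our main result settles this case: **no digital sequence has Poissonian pair correlations in the maximum norm** (Corollary 3.4). No assumption on the quality parameter is needed, and the failure occurs along every subsequence of $N$. More generally, a large point set cannot be close to Poissonian if a fixed proportion of its points form a digital net (Theorem 3.3).

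We then drop the digital structure. For $1\le p<\infty$, no $(t,s)$-sequence has Poissonian pair correlations in the $\ell_p$ norm (Theorem 4.2). This includes the Euclidean notion of Steinerberger [11]. For the maximum norm, we prove the same for almost every scrambling of any $(t,s)$-sequence (Theorem 4.3). We do not settle the maximum norm for *every* non-digital $(t,s)$-sequence with $s\ge2$; see Remark 4.4.

Section 2 contains the definitions and earlier results. Section 3 treats digital nets and sequences, and Section 4 treats general $(t,s)$-sequences.

## 2. Preliminaries

Throughout, $b\ge2$ and $s\ge1$ are integers. Point sets are indexed families, so repeated points are counted with multiplicity.

### 2.1 Digital nets and sequences

We follow the general construction in [9, Chapter 4] and allow infinitely many output digits. Let $\mathcal R$ be a commutative ring with identity and with $b$ elements, for example a finite field. Put $Z_b=\{0,\dots,b-1\}$.

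**Definition 2.1 (Digital net).** Let $m\ge1$. For $1\le j\le s$ and $k\ge1$, choose a linear form $\ell_{j,k}:\mathcal R^m\to\mathcal R$ and a bijection $\eta_{j,k}:\mathcal R\to Z_b$. The associated *digital net* consists of the $b^m$ points $\boldsymbol x(\vec n)$, $\vec n\in\mathcal R^m$, with coordinates
$$
x_j(\vec n)=\sum_{k\ge1}\eta_{j,k}\big(\ell_{j,k}(\vec n)\big)\,b^{-k}.
$$

Thus $\ell_{j,k}$ is the $k$-th row of the $j$-th generating matrix. Digital shifts are included, since they can be absorbed into the bijections. Coordinates are read modulo $1$.

**Definition 2.2 (Digital sequence).** Choose elements $c^{(j)}_{k,i}\in\mathcal R$, bijections $\eta_{j,k}$ as above, and bijections $\psi_i:Z_b\to\mathcal R$ for $i\ge0$, with $\psi_i(0)=0$ for all large $i$. For $n=\sum_i n_ib^i$ with $n_i\in Z_b$, the point $\boldsymbol x_n$ of the associated *digital sequence* has coordinates
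$$
x_{n,j}=\sum_{k\ge1}\eta_{j,k}\Big(\sum_{i\ge0}c^{(j)}_{k,i}\psi_i(n_i)\Big)\,b^{-k}.
$$

The first $b^m$ points of a digital sequence form a digital net. Indeed, $n\mapsto(\psi_i(n_i))_{i<m}$ is a bijection from $\{0,\dots,b^m-1\}$ onto $\mathcal R^m$, and the terms with $i\ge m$ contribute a fixed digital shift.

**Definition 2.3 ($(t,m,s)$-nets and $(t,s)$-sequences).** Let $0\le t\le m$. A set of $b^m$ points in $[0,1)^s$ is a *$(t,m,s)$-net in base $b$* if every box
$$
\prod_{j=1}^s\big[a_jb^{-c_j},(a_j+1)b^{-c_j}\big)\subset[0,1)^s,\qquad a_j,c_j\in\mathbb Z_{\ge0},
$$
of volume $b^{t-m}$ contains exactly $b^t$ of its points. A sequence is a *$(t,s)$-sequence in base $b$* if, for all $m>t$ and $a\ge0$, the points with indices in $[ab^m,(a+1)b^m)$ form such a net.

We use the classical discrepancy bound for nets [9, Section 4.1]. There is a constant $A=A(b,s,t)$ such that every $(t,k,s)$-net $Q$ in base $b$ and every half-open axis-parallel box $B\subset[0,1)^s$ satisfy
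$$
\big|\#(Q\cap B)-b^k\operatorname{vol}(B)\big|\le A\,(k+1)^{s-1}.\tag{1}
$$

### 2.2 Pair correlations

For $p\in[1,\infty]$, let
$$
d_p(\boldsymbol x,\boldsymbol y)=\min_{\boldsymbol z\in\mathbb Z^s}\|\boldsymbol x-\boldsymbol y+\boldsymbol z\|_p
$$
be the toroidal distance. Let $v_p$ be the volume of the unit $\ell_p$ ball in $\mathbb R^s$, so that $v_\infty=2^s$. For points $\boldsymbol x_0,\dots,\boldsymbol x_{N-1}$ and $R\ge0$, put
$$
F_{N,p}(R)=\frac1N\,\#\big\{(n,n'):0\le n,n'<N,\ n\ne n',\ d_p(\boldsymbol x_n,\boldsymbol x_{n'})\le RN^{-1/s}\big\}.
$$

**Definition 2.4.** A sequence has *Poissonian pair correlations in the $\ell_p$ norm* if $F_{N,p}(R)\to v_pR^s$ as $N\to\infty$, for every $R>0$.

The functions $F_{N,p}$ are nonnegative and nondecreasing, and the limit is continuous. Such convergence is therefore uniform on every interval $[0,R_0]$. The same is true along any subsequence of $N$.

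### 2.3 Some known results

In dimension one, Poissonian pair correlations imply uniform distribution. This was shown by Aistleitner, Lachmann and Pausinger [1] and by Grepstad and Larcher [3]. Higher-dimensional versions appear in [4, 8, 11].

The closest earlier work is that of Hofer and Kaltenböck [5]. They observed that a sequence is not Poissonian if too many of its pair distances fall in a short interval. They verified this for Halton sequences and for particular digital sequences, using properties of their generating matrices. Theorem 3.3 ends with the same observation. The new step is Lemma 3.1, which supplies the required pairs for arbitrary matrices.

Section 4 rests on a different obstruction. In a very evenly distributed point set, a typical point has one neighbour fewer than the Poisson law predicts. This is known in statistical physics as the sum rule for hyperuniform systems; see Torquato and Stillinger [12].

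## 3. Digital nets are not Poissonian

### 3.1 A difference with many vanishing digits

Fix a digital net with $b^m$ points, where $m\ge s+1$, and put
$$
h=\Big\lfloor\frac{m-1}{s}\Big\rfloor-1 .
$$
Then $h\ge0$ and
$$
s+1\le m-sh\le 2s.\tag{2}
$$
For an integer $L\ge1$, put
$$
M=L\binom{b^s+1}{2}.\tag{3}
$$
We say that $\vec v\in\mathcal R^m$ *vanishes at position $k$* if $\ell_{j,k}(\vec v)=0$ for all $1\le j\le s$.

Prescribing further positions at which $\vec v$ must vanish costs $s$ linear conditions each, which is too many. The next lemma avoids this cost by leaving the choice of positions to the net.

**Lemma 3.1.** *There is a nonzero $\vec v\in\mathcal R^m$ that vanishes at all positions $1,\dots,h$ and at no fewer than $L$ of the positions $h+1,\dots,h+M$.*

*Proof.* The vectors vanishing at positions $1,\dots,h$ form the kernel of a homomorphism $\mathcal R^m\to\mathcal R^{sh}$. By (2), this kernel has at least $b^{s+1}$ elements. Fix $b^s+1$ of them.

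For each $k$, the map $\vec w\mapsto(\ell_{j,k}(\vec w))_{1\le j\le s}$ takes at most $b^s$ values. Hence two of the fixed vectors have the same image. Select one such pair for each $k\in\{h+1,\dots,h+M\}$. By (3), some pair is selected at least $L$ times. Its difference is the required vector. ∎

Adding a fixed $\vec v$ to the index does not translate the points by a fixed real vector, because digits are added without carries. The vanishing positions nevertheless confine the real differences to a set of small measure.

**Lemma 3.2.** *There is a closed interval $I\subset[0,b^{-h}]$ of length at most $2b^{-h-M}$ such that*
$$
\#\big\{(\vec n,\vec n'):\vec n\ne\vec n',\ d_\infty(\boldsymbol x(\vec n),\boldsymbol x(\vec n'))\in I\big\}\ge\frac{b^{m+L-M}}{s}.
$$

*Proof.* Take $\vec v$ from Lemma 3.1, and consider the $b^m$ ordered pairs $(\vec n,\vec n+\vec v)$. For each $j$,
$$
x_j(\vec n+\vec v)-x_j(\vec n)=\sum_{k\ge1}e_{j,k}(\vec n)\,b^{-k},\tag{4}
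$$
where $e_{j,k}(\vec n)$ belongs to the set
$$
E_{j,k}=\big\{\eta_{j,k}(y+\ell_{j,k}(\vec v))-\eta_{j,k}(y):y\in\mathcal R\big\}.
$$
This set does not depend on $\vec n$. It has at most $b$ elements, each of absolute value at most $b-1$. It equals $\{0\}$ if $\vec v$ vanishes at position $k$.

It follows that (4) has absolute value at most $b^{-h}$. As $\vec n$ varies, the sum of the terms with $k\le h+M$ takes at most $b^{M-L}$ values. The remaining terms sum to at most $b^{-h-M}$ in absolute value.

The distance to the nearest integer is a $1$-Lipschitz function. Hence the toroidal distances in coordinate $j$ are covered by at most $b^{M-L}$ closed subintervals of $[0,b^{-h}]$, each of length at most $2b^{-h-M}$.

The distance $d_\infty$ of a pair equals one of its $s$ coordinate distances. So all $b^m$ distances are covered by at most $sb^{M-L}$ such intervals, and one of these contains at least $b^{m+L-M}/s$ of them. ∎

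### 3.2 A uniform deviation from the Poisson law

**Theorem 3.3.** *Let $0<\theta\le1$ and put $R_0=b^2\theta^{-1/s}$. There is a constant $c=c(b,s,\theta)>0$ with the following property. If a set of $N$ points contains a digital net with $b^m\ge\theta N$ points, where $m\ge s+1$, then*
$$
\sup_{0\le R\le R_0}\big|F_{N,\infty}(R)-(2R)^s\big|\ge c.
$$

*Proof.* Let $L\ge1$ be the least integer with
$$
\theta\,b^L\ge4s^2(2R_0)^s,\tag{5}
$$
and define $M$ by (3). Both depend only on $b$, $s$ and $\theta$.

Take $I$ from Lemma 3.2 and write $N^{1/s}I=[\alpha,\beta]$. By (2),
$$
N^{1/s}b^{-h}\le\theta^{-1/s}b^{(m-sh)/s}\le R_0.
$$
Thus $[\alpha,\beta]\subset[0,R_0]$ and $\beta-\alpha\le2R_0b^{-M}$. Counting only pairs within the digital net gives
$$
F_{N,\infty}(\beta)-F_{N,\infty}(\alpha-)\ge\frac{b^{m+L-M}}{sN}\ge\frac{\theta\,b^{L-M}}{s}.
$$
Here $F_{N,\infty}(\alpha-)$ denotes the left limit, taken to be $0$ when $\alpha=0$. On the other hand, the mean value theorem and (5) give
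$$
(2\beta)^s-(2\alpha)^s\le2s(2R_0)^sb^{-M}\le\frac{\theta\,b^{L-M}}{2s}.
$$
So $F_{N,\infty}(R)-(2R)^s$ increases by at least $\theta b^{L-M}/(2s)$ between $\alpha-$ and $\beta$. The theorem follows with $c=\theta b^{L-M}/(4s)$. ∎

**Corollary 3.4.** *There is a constant $c(b,s)>0$ such that every digital sequence in base $b$ and dimension $s$ satisfies*
$$
\sup_{0\le R\le b^3}\big|F_{N,\infty}(R)-(2R)^s\big|\ge c(b,s)\qquad\text{for all }N\ge b^{s+1}.
$$
*In particular, no digital sequence has Poissonian pair correlations in the maximum norm, even along a subsequence of $N$.*

*Proof.* Choose $m$ with $b^m\le N<b^{m+1}$. The first $b^m$ points form a digital net, so Theorem 3.3 applies with $\theta=1/b$ and $R_0\le b^3$. The last assertion follows from the uniform convergence noted after Definition 2.4. ∎

The corollary applies to the Sobol', Faure and Niederreiter–Xing sequences, to digital Kronecker sequences and to higher order digital sequences; see [2, 9] for these constructions. It also applies to every digital shift and every linear scrambling of them. Theorem 3.3 further covers any sequence obtained by interleaving a digital sequence periodically with finitely many arbitrary sequences.

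## 4. General $(t,s)$-sequences

In this section we assume no algebraic structure.

### 4.1 The $\ell_p$ norms with $p<\infty$

We first turn (1) into a bound on exponential sums. For $N$ points and $\boldsymbol\xi\in\mathbb Z^s$, write $S(\boldsymbol\xi)=\sum_{n<N}e^{2\pi i\boldsymbol\xi\cdot\boldsymbol x_n}$.

**Lemma 4.1.** *Let $m=sh+k$ with integers $h\ge0$ and $k\ge t$, and put $r=b^{-h}$. Every $(t,m,s)$-net in base $b$ satisfies*
$$
\sum_{\boldsymbol\xi\ne\boldsymbol0}|S(\boldsymbol\xi)|^2\prod_{j=1}^s\frac{r^2}{1+4\pi^2r^2\xi_j^2}\le9^sA^2(k+1)^{2s-2}.
$$

*Proof.* Put $N=b^m$. For a bounded box $B\subset\mathbb R^s$, let
$$
D(B)=\#\{(n,\boldsymbol z):0\le n<N,\ \boldsymbol z\in\mathbb Z^s,\ \boldsymbol x_n+\boldsymbol z\in B\}-N\operatorname{vol}(B).
$$
In each half-open cube of the grid $r\mathbb Z^s$, the periodically repeated points form a rescaled $(t,k,s)$-net. For $\boldsymbol\zeta\in(0,\infty)^s$, the box $B_{\boldsymbol y,\boldsymbol\zeta}=\prod_j[y_j,y_j+r\zeta_j)$ meets at most $\prod_j(\zeta_j+2)$ of these cubes. Applying (1) in each cube gives
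$$
|D(B_{\boldsymbol y,\boldsymbol\zeta})|\le A(k+1)^{s-1}\prod_{j=1}^s(\zeta_j+2).
$$
Therefore the periodic function
$$
G(\boldsymbol y)=\int_{(0,\infty)^s}D(B_{\boldsymbol y,\boldsymbol\zeta})\,e^{-\zeta_1-\dots-\zeta_s}\,d\boldsymbol\zeta
$$
satisfies $|G|\le3^sA(k+1)^{s-1}$. Carrying out the integration, we find
$$
G(\boldsymbol y)=\sum_{n,\boldsymbol z}\Gamma(\boldsymbol x_n+\boldsymbol z-\boldsymbol y)-Nr^s,
\qquad
\Gamma(\boldsymbol u)=\prod_{j=1}^se^{-u_j/r}\,\mathbf 1_{\{u_j\ge0\}}.
$$
For $\boldsymbol\xi\ne\boldsymbol0$, it follows that
$$
\int_{[0,1]^s}G(\boldsymbol y)\,e^{2\pi i\boldsymbol\xi\cdot\boldsymbol y}\,d\boldsymbol y=S(\boldsymbol\xi)\prod_{j=1}^s\frac{r}{1+2\pi ir\xi_j}.
$$
Bessel's inequality completes the proof. ∎

**Theorem 4.2.** *Let $1\le p<\infty$. No $(t,s)$-sequence has Poissonian pair correlations in the $\ell_p$ norm.*

*Proof.* The function $g(u)=e^{-|u|^p}$ is integrable and absolutely continuous. Its derivative is bounded and has finitely many monotone pieces, so it has bounded variation. Integrating by parts twice, we see that $\hat g(w)=\int g(u)e^{-2\pi iwu}\,du$ satisfies
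$$
|\hat g(w)|\le\frac{C_p}{1+4\pi^2w^2}.\tag{6}
$$

Fix $k>t$. For $h\ge0$, put $N=b^{sh+k}$ and $r=b^{-h}$, so that $Nr^s=b^k$. The first $N$ points of the sequence form a $(t,sh+k,s)$-net. Consider the continuous periodic kernel
$$
K(\boldsymbol x)=\sum_{\boldsymbol z\in\mathbb Z^s}\exp\big(-\|\boldsymbol x+\boldsymbol z\|_p^p/r^p\big).
$$
Its Fourier coefficients are $r^s\prod_j\hat g(r\xi_j)$, and they are absolutely summable by (6). Hence (6) and Lemma 4.1 give
$$
\frac1N\sum_{n,n'<N}K(\boldsymbol x_n-\boldsymbol x_{n'})
=\frac{r^s}N\sum_{\boldsymbol\xi\in\mathbb Z^s}|S(\boldsymbol\xi)|^2\prod_{j=1}^s\hat g(r\xi_j)
\le b^k\hat g(0)^s+\varepsilon_k,\tag{7}
$$
where $\varepsilon_k=(9C_p)^sA^2(k+1)^{2s-2}b^{-k}$.

We now express both sides through pair counts. Put $\rho=b^{k/s}=rN^{1/s}$. We have
$$
K(\boldsymbol x-\boldsymbol y)\ge e^{-(d_p(\boldsymbol x,\boldsymbol y)/r)^p}
=\int_0^\infty\mathbf 1_{\{d_p(\boldsymbol x,\boldsymbol y)\le r\tau^{1/p}\}}\,e^{-\tau}\,d\tau .
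$$
In the same way,
$$
b^k\hat g(0)^s=\int_{\mathbb R^s}e^{-(\|\boldsymbol u\|_p/\rho)^p}\,d\boldsymbol u
=\int_0^\infty v_p\,(\rho\tau^{1/p})^s\,e^{-\tau}\,d\tau .
$$
The terms with $n=n'$ contribute at least $1$ to the left side of (7). Thus
$$
\int_0^\infty F_{N,p}(\rho\tau^{1/p})\,e^{-\tau}\,d\tau
\le\int_0^\infty v_p\,(\rho\tau^{1/p})^s\,e^{-\tau}\,d\tau-1+\varepsilon_k.\tag{8}
$$
Choose $k$ so large that $\varepsilon_k<1$, and let $h\to\infty$. If the pair correlations were Poissonian, Fatou's lemma would show that the lower limit of the left side of (8) is at least the finite integral on the right. This contradicts (8). ∎

### 4.2 Scrambled sequences in the maximum norm

We recall Owen's *nested uniform scrambling* [10]. For each coordinate $j$ and each finite word $w$ over $Z_b$, choose a uniformly random permutation $\pi_{j,w}$ of $Z_b$, all independently. A coordinate with base $b$ digits $a_1,a_2,\dots$ is replaced by the number whose $k$-th digit is $\pi_{j,a_1\cdots a_{k-1}}(a_k)$. The same permutations are used for all points.

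**Theorem 4.3.** *With probability one, the nested uniform scrambling of a $(t,s)$-sequence does not have Poissonian pair correlations in the maximum norm.*

*Proof.* For $h\ge2$, put $N=b^{sh+t}$ and $r=b^{-h}$. With $R=b^{t/s}$ we have $RN^{-1/s}=r$. For the scrambled sequence, define
$$
X_h=F_{N,\infty}(R)-(2R)^s .
$$
Let $\mathcal F_h$ be the $\sigma$-algebra generated by the permutations acting on the first $h$ digits. These digits assign each of the first $N$ scrambled points to a grid cube of side $r$. Scrambling permutes the cubes, so each cube receives exactly $b^t$ points.

Fix two of the points and a coordinate $j$. Given $\mathcal F_h$, we compute the probability that their toroidal distance in this coordinate is at most $r$.

- If they lie in the same grid interval, the probability is $1$.
- If they lie in different grid intervals, their later digits come from disjoint sets of permutations. Their positions within the two intervals are then independent and uniform. The probability is $1/2$ if the intervals are cyclically adjacent, and $0$ otherwise.

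Different coordinates are conditionally independent. Summing over the cubes around a given point, and excluding the point itself, we obtain
$$
\mathbb E\big[F_{N,\infty}(R)\mid\mathcal F_h\big]=b^t\big(\tfrac12+1+\tfrac12\big)^s-1=(2R)^s-1 .
$$
Thus $\mathbb E[X_h\mid\mathcal F_h]=-1$. The same count shows that $|X_h|\le3^sb^t$ almost surely.

Let $\mathcal E$ be the event that $X_h\to0$, and put $Y_h=\mathbb P(\mathcal E\mid\mathcal F_h)$. Then
$$
\mathbb E[X_hY_h]=-\mathbb E[Y_h]=-\mathbb P(\mathcal E).
$$
By Lévy's zero–one law, $Y_h\to\mathbf 1_{\mathcal E}$ in $L^1$. By bounded convergence, $\mathbb E[X_h\mathbf 1_{\mathcal E}]\to0$. Since the $X_h$ are uniformly bounded, $\mathbb E[X_hY_h]\to0$, and so $\mathbb P(\mathcal E)=0$. Poissonian pair correlations imply $\mathcal E$, which proves the theorem. ∎

**Remark 4.4.** For $s=1$ all the norms coincide, so Theorem 4.2 covers every $(t,1)$-sequence. For $s\ge2$ its proof uses the factorization of $e^{-\|\boldsymbol u\|_p^p}$ over the coordinates, which has no counterpart for $p=\infty$. It remains open whether some $(t,s)$-sequence with $s\ge2$ has Poissonian pair correlations in the maximum norm. By Corollary 3.4 such a sequence cannot be digital, and by Theorem 4.3 almost every scrambling would destroy the property.
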